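\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Converting Coherence to Entanglement beyond the CNOT Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence of a $d$-level state can be quantified by the largest amount of entanglement that incoherent operations produce from it. For the measures evaluated so far, a generalized CNOT gate attains this maximum. Here we show that the gate can fall short by a factor polynomial in $d$. For one fixed convex and continuous entanglement monotone, another incoherent operation produces $\Omega(\sqrt d/\log^6d)$ times more bipartite entanglement. With logarithmically many ancillas the advantage reaches $d/\mathrm{polylog}\,d$, which is optimal up to the logarithms. The same construction gives a bipartite state conversion that is deterministic under separable operations, but succeeds with probability at most $d^{-1/2+o(1)}$ under local operations and any number of rounds of classical communication. We also prove that the gate is optimal for every bipartite measure that does not increase under separable operations, which accounts for the earlier bipartite cases by a single argument.
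\end{abstract}

\maketitle

\noindent\textbf{\emph{Introduction}}.---Coherence and entanglement are both described by resource theories. The free operations are the incoherent operations in the first case \cite{Baumgratz,Review}, and local operations and classical communication (LOCC) in the second \cite{Vidal}. Streltsov, Singh, Dhar, Bera, and Adesso \cite{Source} connected the two theories. They proved that maximizing an entanglement monotone $E$ over all incoherent operations on a system and an ancilla gives a coherence monotone $C_E$. They solved the maximization for the relative entropy of entanglement, the distillable entanglement, and fidelity-based measures. Later work solved it for convex-roof measures \cite{ZhuRoof}, R\'enyi relative entropies \cite{ZhuRenyi}, the negativity \cite{ZhuNeg}, and several multipartite measures \cite{Ren}. Each time, the generalized CNOT gate was optimal.

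The gate would be optimal for every monotone if its output could be converted by LOCC into the output of any other incoherent operation. A correspondence of this kind was conjectured by Winter and Yang \cite{WinterYang}. It holds for strictly incoherent operations \cite{ChitambarGour}, and with nonzero probability in general \cite{Assisted}. In the related setting of local operations and physical wires, Egloff \emph{et al.} \cite{Egloff} obtained a simulation with success probability $1/d$ in dimension $d$, and showed that a deterministic one need not exist. These results do not say whether the loss incurred by the gate is bounded by a constant.

In this Letter we show that it is not. The loss can be of order $\sqrt d$ with one ancilla, and of order $d$ with $\log d$ ancillas, both up to logarithmic factors. It never exceeds $d$. As a consequence we obtain a polynomial gap between separable operations and LOCC in the probability of a state conversion. The two classes were known to differ for this task \cite{ChitambarDuan}, but the published gaps that we know of are constant, such as the $37\%$ of Ref.~\cite{CCL}. We also evaluate $C_E$ for all bipartite measures that are monotone under separable operations.

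\smallskip
\noindent\textbf{\emph{Entanglement-based coherence}}.---Fix a reference basis $\{\ket i\}$, and use product bases for composite systems. An operation is incoherent if it has Kraus operators with at most one nonzero entry in each column \cite{Baumgratz}. It is separable if it has product Kraus operators.

We consider $N\ge2$ parties: a system $S$ of dimension $d$, and $N-1$ ancillas in the joint basis state $\ket0$. An entanglement monotone is a nonnegative function that vanishes on fully separable states and does not increase on average under LOCC. Following Ref.~\cite{Source}, where $N=2$, let
\begin{equation}
C_E(\rho)=\sup_\Lambda E\big(\Lambda[\rho\otimes\ket0\bra0]\big).
\end{equation}
The supremum runs over all finite ancilla dimensions and all incoherent operations. The generalized CNOT gate produces the maximally correlated state
\begin{equation}
\rho_\mc=V\rho V^\dagger,\qquad V\ket i=\ket{i\cdots i}.
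\end{equation}
Below, $c$ and $C$ are positive absolute constants that may change between occurrences. Logarithms are binary, $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\smallskip
\noindent\textbf{\emph{Converting coherence with the CNOT gate}}.---We begin with the reason why the gate is so often optimal.

\begin{thm}\label{thm:sep}
Let $N=2$. For every incoherent operation $\Lambda$ there is a separable operation $\Lambda_{\rm sep}$ such that $\Lambda[\rho\otimes\ket0\bra0]=\Lambda_{\rm sep}[\rho_\mc]$ for all $\rho$. Hence $C_E(\rho)=E(\rho_\mc)$ whenever $E$ does not increase under separable operations.
\end{thm}

\begin{proof}
With the ancilla in $\ket0$, the Kraus operators of $\Lambda$ act on $S$ as $K_m=\sum_i\kappa_{mi}\ket{f_m(i),g_m(i)}\bra i$. Fix a square root of each $\kappa_{mi}$, and set
\begin{align*}
A_m&={\sum}_i\sqrt{\kappa_{mi}}\ket{f_m(i)}\bra i,\\
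B_m&={\sum}_i\sqrt{\kappa_{mi}}\ket{g_m(i)}\bra i.
\end{align*}
Let $D$ run over the $4^d$ diagonal matrices with entries in $\{\pm1,\pm\mathrm i\}$. The product operators $W_{mD}=2^{-d}A_mD\otimes B_mD^\dagger$ satisfy $W_{mD}V=2^{-d}K_m$, so together they act on $\rho_\mc$ as required. Averaging over $D$ removes all matrix elements except the diagonal ones and those between $\ket{ii}$ and $\ket{jj}$. Thus
\begin{equation}
\sum_{m,D}W_{mD}^\dagger W_{mD}=VV^\dagger+\sum_{i\ne j}q_{ij}\ket{ij}\bra{ij},
\end{equation}
where $q_{ij}=\sum_m|\kappa_{mi}\kappa_{mj}|\le1$ by the Cauchy--Schwarz inequality. The product operators $\sqrt{1-q_{ij}}\ket{00}\bra{ij}$ with $i\neq j$ annihilate $\rho_\mc$ and complete the map to a trace-preserving one.
\end{proof}

The theorem covers the distance to the separable states for every contractive distance, the robustness, and the negativity. It also covers convex-roof monotones, since separable operations and LOCC produce the same ensembles from bipartite pure states \cite{GG}.

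For arbitrary monotones there is the following bound. It is the entanglement version of the $1/d$ simulation of Ref.~\cite{Egloff}, and serves as our benchmark.

\begin{thm}\label{thm:upper}
For every $N$ and every entanglement monotone $E$, we have $E(\rho_\mc)\le C_E(\rho)\le d\,E(\rho_\mc)$.
\end{thm}

\begin{proof}
The first inequality holds because the gate is incoherent. For the second, write $K_m=\sum_i\kappa_{mi}\ket{f_m(i)}\bra i$, where the label $f_m(i)$ now has one component for each party. Note that $\sum_m\|K_m\|^2\le d$.

Starting from $\rho_\mc$, the parties choose $m$ with probability $\|K_m\|^2/d$. Each ancilla applies $\ket i\mapsto\ket{f_m(i)}\ket i$ and measures the second register in the Fourier basis. The system undoes the resulting phases and locally applies the filter $K_m/\|K_m\|$. Every party now holds a copy of the whole label. Each measures the components belonging to the others in the Fourier basis, and their owners undo the phases. This produces $\Lambda[\rho\otimes\ket0\bra0]$ with probability $1/d$.
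\end{proof}

\smallskip
\noindent\textbf{\emph{Outperforming the CNOT gate}}.---Let $\ket{\Phi_\pm}=(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$. We measure entanglement by how well a single copy can be purified:
\begin{equation}\label{eq:E}
E_*(\tau)=\sup{\sum}_m p_m\max\{F_m-\tfrac23,0\}.
\end{equation}
The supremum is over LOCC protocols on $\tau$, with arbitrary finite numbers of rounds and outcomes, that leave each party with a qubit. Outcome $m$ has probability $p_m$ and fidelity $F_m$ with $\ket{\Phi_+}$. Protocols can be composed, and separable states have fidelity at most $1/2$, so $E_*$ is an entanglement monotone. For each protocol the sum is convex and $1$-Lipschitz in trace norm, so $E_*$ has these properties too. Our central result is the following.

\begin{thm}\label{thm:main}
Let $N=2$ and $g=\sqrt d/\log^6d$. For every sufficiently large $d$:

(i) Some $d$-level state $\rho$ satisfies
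\begin{equation}
C_{E_*}(\rho)\ge c\,g\,E_*(\rho_\mc)>0.
\end{equation}

(ii) Some $d$-level state $\rho$ is mapped to a qutrit state $\sigma$ by an incoherent operation, while LOCC converts $\rho_\mc$ into $\sigma_\mc$ with probability at most $C/g$.
\end{thm}

The idea is to choose a state that is purified by merging its levels into two groups, where the right grouping depends on a measurement outcome. An incoherent operation measures and merges in one step. After the CNOT gate, the ancilla must erase its copy of the level while keeping the group. It therefore has to favor a few groupings before the right one is known.

\begin{proof}
We keep $N$ general for later use. We may take $d$ even, since one level can be left unused.

We first fix notation for LOCC. Refining outcomes cannot decrease the sum in Eq.~(\ref{eq:E}). A protocol is therefore a tree whose leaves carry operators $A_1\otimes\cdots\otimes A_N$, with $A_k:\mathbb C^d\to\mathbb C^2$. On the maximally mixed input, a leaf has probability $\prod_k(\Tr[A_k^\dagger A_k]/d)$. Let $\EE$ denote expectation in this distribution, and rescale the operators so that $\Tr[A_k^\dagger A_k]=d$. Sums over leaves then become expectations. We call such a normalized tuple $(A_k)$ a \emph{filter}, and put $K=(\bigotimes_kA_k)V$.

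The Supplemental Material provides $L=\lfloor d/40\rfloor$ linearly independent vectors $u_l\in\mathbb C^d$ and diagonal matrices $Z_l$ with entries $\pm1$, with three properties.
\begin{itemize}
\item (P1) All entries of $u_l$ have modulus in $[1,2]$, and $\sum_l(u_lu_l^\dagger+Z_lu_lu_l^\dagger Z_l)\le C_0d\,\openone$ for an absolute constant $C_0$.
\item (P2) The spaces $\mathcal H_+=\mathrm{span}\{u_l\}$ and $\mathcal H_-=\mathrm{span}\{Z_lu_l\}$ are orthogonal. If $u\in\mathcal H_+$ and $v\in\mathcal H_-$ are nonzero and $\overline{u(i)}v(i)$ is real for all $i$, then $u\propto u_l$ and $v\propto Z_lu_l$ for some $l$.
\item (P3) Call a filter \emph{exact}, with label $l$ and weight $\lambda\ge0$, if every $A_k^\dagger A_k$ commutes with $Z_l$ and $K^\dagger K\ge\lambda u_lu_l^\dagger$. In any LOCC protocol, assign to some of the leaves $(A_k)$ an exact filter $(A_k')$ with $A_k'^\dagger A_k'\le A_k^\dagger A_k+\openone/N$ for all $k$. Let $\lambda$ be its weight, and let $\lambda=0$ at the other leaves. Then $\EE\lambda\le C/g$.
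\end{itemize}
Let $P_\pm$ project onto $\mathcal H_\pm$. For $0\le\delta\le1$ define
\begin{equation}
R=\frac{3\openone+P_+-P_-}2,\qquad\rho=\frac{R+\delta P_+}{\nu},
\end{equation}
where $\nu\in[d,3d]$ normalizes the trace.

Consider the operators
\begin{equation}
K_l=(C_0d)^{-1/2}\big(\ket{\Phi_+}u_l^\dagger+\ket{\Phi_-}u_l^\dagger Z_l\big).
\end{equation}
Each column of $K_l$ is proportional to $\ket{0\cdots0}$ or $\ket{1\cdots1}$. By (P1), they can be completed to an incoherent operation by rank-one operators with output $\ket{2\cdots2}$. The resulting state is $\sigma_\mc$ for a qutrit state $\sigma$, and
\begin{equation*}
K_l\rho K_l^\dagger=\frac{\|u_l\|^2}{C_0d\nu}\big[(2+\delta)\ket{\Phi_+}\bra{\Phi_+}+\ket{\Phi_-}\bra{\Phi_-}\big].
\end{equation*}
The parties can recognize the level $2$ locally. With probability at least $L/(C_0d)\ge c$ they do not find it, and their fidelity is then $(2+\delta)/(3+\delta)\ge2/3+\delta/12$. Hence
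\begin{equation}\label{eq:IO}
C_{E_*}(\rho)\ge c\,\delta.
\end{equation}

Now apply a filter to $\rho_\mc$. Put $u=K^\dagger\ket{\Phi_+}$ and $\Xi=K^\dagger K-uu^\dagger\ge0$. The trace $p$ and fidelity $F$ of the output satisfy $pF=u^\dagger\rho u$ and $p(1-F)=\Tr[\rho\Xi]$. Therefore
\begin{equation}\label{eq:payoff}
3\nu p\,(F-\tfrac23)\le\delta\|u\|^2-\Delta,
\end{equation}
where $\Delta=2\Tr[R\Xi]-u^\dagger Ru$ can be written as
\begin{align}
\Delta={}&2\Tr[(R-\openone)\Xi]+u^\dagger(2\openone-R)u\nonumber\\
&+2(\Tr\,\Xi-\|u\|^2).\label{eq:Delta}
\end{align}
The first two terms are nonnegative because $\openone\le R\le2\openone$. The third is nonnegative because each $K\ket i$ is a product vector, so that $\Xi_{ii}\ge|u(i)|^2$. Using (P2), Lemma~\ref{lem:rigid} of the Supplemental Material shows that a filter with $\Delta=0$ and $u\ne0$ is exact, with weight $\lambda\ge\|u\|^2/(4d)$.

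To prove (ii), take $\delta=0$. No leaf has fidelity above $2/3$, and a leaf attaining this value has $\Delta=0$ and $p=3\|u\|^2/\nu\le12\lambda$. By (P3), LOCC reaches fidelity $2/3$ from $\rho_\mc$ with probability at most $C/g$. From $\sigma_\mc$ it does so with probability at least $c$. This proves (ii).

To prove (i), note that the filters with $\|u\|\ge1$ form a compact set on which $\Delta/\|u\|^2$ is continuous. As $\delta\to0$, those with $\Delta\le\delta\|u\|^2$ approach uniformly those with $\Delta=0$. We can thus fix $\delta>0$, independently of any protocol, so that each of them has a nearby exact filter as required in (P3), with weight $\lambda\ge\|u\|^2/(8d)$. By Eq.~(\ref{eq:payoff}), the only other leaves that contribute to Eq.~(\ref{eq:E}) have $\|u\|<1$. Hence
\begin{equation}
E_*(\rho_\mc)\le\frac{\delta}{3\nu}\Big(1+\frac{8Cd}{g}\Big)=O(\delta/g).
\end{equation}
Together with Eq.~(\ref{eq:IO}) this gives (i). Positivity of $E_*(\rho_\mc)$ follows from Theorem~\ref{thm:upper}.
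\end{proof}

By Theorem~\ref{thm:sep}, the conversion $\rho_\mc\to\sigma_\mc$ in (ii) is deterministic under separable operations. This is the announced gap between separable operations and LOCC. Statement (i) also holds for a faithful monotone: add to $E_*$ a sufficiently small, $d$-dependent multiple of the relative entropy of entanglement.

\smallskip
\noindent\textbf{\emph{Multipartite conversion}}.---With more ancillas, more parties must settle on the grouping, and the loss approaches the bound of Theorem~\ref{thm:upper}.

\begin{thm}\label{thm:multi}
For $2\le N\le\log d$, both statements of Theorem~\ref{thm:main} hold for $N$ parties with $g=d^{1-50/N}/\log^{200}d$. In particular, for $N=\lfloor\log d\rfloor$ the supremum of $C_E(\rho)/E(\rho_\mc)$ over monotones and $d$-level states lies between $c\,d/\log^{200}d$ and $d$.
\end{thm}

\begin{proof}
The Supplemental Material establishes (P3) for this $g$. The proof of Theorem~\ref{thm:main} then applies unchanged, and Theorem~\ref{thm:upper} gives the upper bound.
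\end{proof}

\noindent\textbf{\emph{Conclusions}}.---The maximization that defines entanglement-based coherence is solved by the CNOT gate for all bipartite measures that are monotone under separable operations. For general LOCC monotones it cannot be replaced by that gate even up to a constant factor. Likewise, the correspondence between incoherent operations and LOCC on maximally correlated states fails by a polynomial margin.

With logarithmically many ancillas we have determined the worst loss up to logarithmic factors. With one ancilla we have only placed its exponent between $1/2$ and $1$, and the exact value remains open. Our states come from a probabilistic argument, and we have not optimized constants or powers of logarithms. Explicit examples in small dimension would be useful.

\clearpage
\appendix*
\setcounter{equation}{0}

\section{Supplemental Material}

Throughout, $d=2n$ is sufficiently large and $2\le N\le\log d$. We set
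\begin{equation}
M=C_1N\log^3d,\qquad Q=Md^{1/N},
\end{equation}
where the absolute constant $C_1\ge1$ is fixed in the proof of Lemma~\ref{lem:stop}.

\subsection{Construction and proof of (P1) and (P2)}

Let $z_l(i)$, for $l\le L=\lfloor n/20\rfloor$ and $i\le n$, be independent uniform signs. With probability tending to one, uniformly in $N$, they have the following properties.
\begin{itemize}
\item (S1) Any two of the vectors $z_l$ agree in between $n/3$ and $2n/3$ places.
\item (S2) The matrix with entries $z_l(i)e^{2\pi\mathrm i\,li/n}$ has norm at most $C\sqrt n$.
\item (S3) Let $\ell=\lceil\sqrt d\rceil$ and $r=\lfloor\sqrt d/1000\rfloor$. Take any $\ell$ labels, vectors $h_i,h_i'\in\mathbb C^r$, and $r\times r$ matrices $B_l$, such that the $n\ell$ numbers $\mathrm{Re}(h_i^\dagger B_lh_i')-\frac12$ are nonzero. Then more than a tenth of their signs differ from $z_l(i)$.
\item (S4) Let $\ell=\lceil Q^{15}\rceil$. For any $\ell$ labels and any $i$, at most $\ell$ indices $j$ satisfy $|\ell^{-1}\sum_lz_l(i)z_l(j)|>Q^{-7}$.
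\end{itemize}

Property (S1) follows from Hoeffding's inequality and a union bound. A real matrix with at most $n$ rows and columns, and independent centered entries bounded by one, has norm $O(\sqrt n)$ with probability tending to one \cite{Vershynin}. Applied to real and imaginary parts, this gives (S2).

For (S3) we use Warren's theorem \cite{Warren}: $m$ real polynomials of degree at most $k$ in $v\le m$ variables realize at most $(4ekm/v)^v$ patterns of nonzero signs. Here $k=3$, $m=n\ell$, and $v=4rn+2r^2\ell\le m/200$, so there are at most $2^{m/10}$ patterns. Each has at most $2^{0.47m}$ sign arrays within Hamming distance $m/10$. Thus (S3) fails with probability at most $n^\ell2^{-0.43n\ell}$.

For (S4), fix the labels, the index $i$, and $\ell$ other indices $j$. The $\ell$ events in question are independent, and each has probability at most $2e^{-Q/2}$ by Hoeffding's inequality. The failure probability is at most $n^{2\ell+1}(2e^{-Q/2})^\ell$, which tends to zero because $Q\ge\log^3d$.

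Fix such signs. For vectors $x_l\in\mathbb C^n$ to be chosen, let
\begin{equation}
u_l=(x_l,x_l),\qquad Z_l=\mathrm{diag}(z_l,-z_l).
\end{equation}
Then $\mathcal H_+\perp\mathcal H_-$. We choose $x_l(i)$ within $1/n$ of $\frac32e^{2\pi\mathrm i\,li/n}$. Such a perturbation has norm at most one, with or without the signs. So the $u_l$ are linearly independent, and (P1) follows from (S2) and the orthogonality of the Fourier vectors.

It remains to choose the perturbation so that (P2) holds. Write $u=\sum_lp_lu_l$ and $v=\sum_lq_lZ_lu_l$. Call $(p,q)$ exceptional if both are nonzero and their supports together contain at least two labels. We must exclude exceptional solutions of the $n$ equations
\begin{equation}\label{eq:generic}
\mathrm{Im}\Big[\,\overline{{\textstyle\sum_l}p_lx_l(i)}\;{\textstyle\sum_l}q_lz_l(i)x_l(i)\Big]=0.
\end{equation}
Fix an exceptional pair. The $i$th equation involves only the variables $(x_l(i))_l$. It holds identically only if $(q_lz_l(i))_l$ is a real multiple of $p$. In that case $p$ and $q$ have the same support, containing two labels $l\neq l'$, and $(p,q)$ determines $z_l(i)z_{l'}(i)$. By (S1), at least $n/3$ of the equations are therefore nontrivial. They involve disjoint sets of variables, so their solutions $x$ form a set of real dimension at most $2nL-n/3$.

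The semialgebraic set of all exceptional solutions $(p,q,x)$ thus has dimension at most $4L+2nL-n/3<2nL$. Projection does not increase dimension \cite{BCR}, so every open set contains an $x$ with no exceptional solution. This proves (P2).

\subsection{Filters of maximal fidelity}

\begin{lem}\label{lem:rigid}
A filter with $\Delta=0$ and $u\ne0$ is exact, with weight $\lambda\ge\|u\|^2/(4d)$.
\end{lem}

\begin{proof}
All three terms of Eq.~(\ref{eq:Delta}) vanish. Hence $u\in\mathcal H_+$, and every nonzero $K\ket i$ has fidelity exactly $1/2$ with $\ket{\Phi_+}$. Moreover, the range of $\Xi$ lies in $\mathcal H_-$, so $K^\dagger\ket\chi\in\mathcal H_-$ whenever $\ket\chi\perp\ket{\Phi_+}$.

For $N=2$, equality in the Cauchy--Schwarz inequality gives $K\ket i=\sqrt2\,\overline{u(i)}\ket{\psi_i}\ket{\bar\psi_i}$ for a qubit state $\psi_i$. Let $\mathbf s(i)$ be its Bloch vector. For each Pauli matrix $\sigma_a$, the vector $K^\dagger(\sigma_a\otimes\openone)\ket{\Phi_+}$ lies in $\mathcal H_-$ and has entries $s_a(i)u(i)$. These three vectors are not all zero. By (P2), $u\propto u_l$ for a unique $l$, and $\mathbf s(i)=(Z_l)_{ii}\,\mathbf s_0$ for a fixed $\mathbf s_0$.

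For $N\ge3$ and unit vectors $\alpha^k\in\mathbb C^2$, applying the Cauchy--Schwarz inequality to two parties other than $j$ gives
\begin{equation*}
\Big|{\prod}_k\alpha^k_0+{\prod}_k\alpha^k_1\Big|\le\max\{|\alpha_0^j|,|\alpha_1^j|\}.
\end{equation*}
So the only product states of fidelity $1/2$ are $\ket{0\cdots0}$ and $\ket{1\cdots1}$. The vector $K^\dagger\ket{\Phi_-}\in\mathcal H_-$ has entries $u(i)$ in the first case and $-u(i)$ in the second. By (P2), $u\propto u_l$, and these signs are those of $\pm Z_l$.

In both cases $A_k\ket i\perp A_k\ket j$ whenever $(Z_l)_{ii}\ne(Z_l)_{jj}$, so $A_k^\dagger A_k$ commutes with $Z_l$. Finally, $K^\dagger K\ge uu^\dagger=\lambda u_lu_l^\dagger$ with $\lambda=\|u\|^2/\|u_l\|^2$, and $\|u_l\|^2\le4d$.
\end{proof}

\subsection{Maximal inequality for matrix martingales}

The rest of this Supplemental Material proves (P3). To handle arbitrarily many rounds, we dominate the whole history of a protocol by one matrix. The next lemma is a tail version of the noncommutative Doob inequality \cite{Junge}, and its proof uses Cuculescu's projections \cite{Cuculescu}.

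\begin{lem}\label{lem:max}
Let $(m_t)_{t\ge0}$ be a martingale of positive semidefinite $d\times d$ matrices, with $m_0=\openone$ and $\Tr\,m_t=d$. With probability at least $1-1/d$, there is a matrix $H_0$ such that $m_t\le H_0$ for all $t$ and $\Tr\,H_0\le Cd\log^3d$.
\end{lem}

\begin{proof}
The martingale is bounded, so it has a limit $m_\infty$. Fix $\theta\ge1$. Put $q_0=\openone$ and $q_t=q_{t-1}-e_t$, where $e_t$ is the spectral projector of $q_{t-1}m_tq_{t-1}$ for eigenvalues above $\theta$. The $e_t$ are mutually orthogonal, and $q_\infty m_tq_\infty\le\theta q_\infty$ for all $t$. Writing $\EE_t$ for conditional expectation at time $t$, we have
\begin{equation}
\theta\,\Tr\,e_t\le\Tr[e_tm_t]=\EE_t\Tr[e_tm_\infty].
\end{equation}
So the rank of $\openone-q_t$ grows by at most $d/\theta$ in one step. Its expected total growth after any stopping time is also at most $d/\theta$. When it first exceeds $3kd/\theta$, it is at most $(3k+1)d/\theta$. By Markov's inequality it then goes on to exceed $3(k+1)d/\theta$ with probability at most $1/2$. By induction, the final rank exceeds $3kd/\theta$ with probability at most $2^{-k}$.

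Take $J=\lceil\log d\rceil$, $k=2J$, and $\theta=2^j$ for $0\le j\le J$. All the rank bounds hold with probability at least $1-(J+1)/d^2\ge1-1/d$. Let $p_j$ project onto the joint span of the ranges of $\openone-q_\infty$ for the thresholds $2^j,\dots,2^J$. Then $\Tr\,p_j\le12Jd/2^j$, and $p_J=0$ because $m_t\le d\openone$.

The projectors $\Pi_0=\openone-p_0$ and $\Pi_j=p_{j-1}-p_j$ sum to $\openone$ and satisfy $\Pi_jm_t\Pi_j\le2^j\Pi_j$. The pinching inequality gives
\begin{equation}
m_t\le H_0:=(J+1){\sum}_j2^j\Pi_j,
\end{equation}
and $\Tr\,H_0\le(J+1)(1+24J^2)d$.
\end{proof}

\subsection{Reduction of (P3) to counting labels}

We say that a matrix $H\ge0$ \emph{supports} the label $l$ at level $\eta$ if there are matrices $0\le c^k\le H$, for $k=1,\dots,N$, which commute with $Z_l$, have trace at most $(1+1/N)d$, and satisfy
\begin{equation}\label{eq:support}
\sum_{i,j}w_iw_j\prod_k|c^k_{ij}|\ge\eta\Big(\sum_iw_i\Big)^2
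\end{equation}
for all vectors $w$ with nonnegative entries.

\begin{lem}\label{lem:stop}
Let $\eta\ge3/d$. Suppose that every $H$ with $\Tr\,H\le Md$ supports fewer than $\ell$ labels at level $\eta$. Then $\EE\lambda\le(2\ell+3)\eta$ in the setting of (P3).
\end{lem}

\begin{proof}
Follow a random path through the protocol tree, with the maximally mixed input. Let $a_t^k=\EE_t[A_k^\dagger A_k]$. This is the accumulated measurement effect of party $k$, normalized to trace $d$. Put $b_t^k=a_t^k+\openone/N$. Only one party's matrix changes in each step, so $\bigotimes_kb_t^k$ is a martingale. Let $\mathbf 1_l$ indicate that the final leaf is assigned the label $l$, and define
\begin{equation*}
\pi_l(t)=\EE_t[\lambda\mathbf 1_l],\qquad X_l(t)=\EE_t\Big[\mathbf 1_l{\bigotimes}_kA_k'^\dagger A_k'\Big].
\end{equation*}
The operator $X_l$ commutes with $Z_l$ acting on any one party, and
\begin{equation}\label{eq:X}
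X_l\le{\bigotimes}_kb^k,\qquad V^\dagger X_lV\ge\pi_l\,u_lu_l^\dagger.
\end{equation}
In particular, $\pi_l(0)\le(1+1/N)^N/d\le\eta$.

As in Ref.~\cite{Bennett}, we subdivide the protocol into small steps. First make every branching binary. Then replace a branching with probabilities $p$ and $1-p$ by a nearest-neighbor martingale walk on a finite grid in $[0,1]$. The walk starts at $p$, and absorption at $1$ or $0$ selects the branch. The leaf distribution is unchanged, the process ends almost surely, and still only one party's matrix changes at a time. Conditional expectations are affine in the position of the walk. For a fine enough grid, no $\pi_l$ changes by more than $\eta$ in one step.

Let $\mathcal L$ be the random set of labels for which $\pi_l$ ever reaches $\eta$. Optional stopping at the first such time gives
\begin{equation*}
\EE[\lambda\mathbf 1_l]\le2\eta\Pr[l\in\mathcal L]+\eta\,\EE\mathbf 1_l.
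\end{equation*}
Summing over $l$, we obtain $\EE\lambda\le2\eta\,\EE|\mathcal L|+\eta$.

Apply Lemma~\ref{lem:max} to $m_t=N^{-1}\sum_ka^k_t$, and put $H=2(NH_0+\openone)$. With probability at least $1-1/d$, we have $2b_t^k\le H$ for all $k$ and $t$, and $\Tr\,H\le Md$ for a suitable $C_1$. We claim that $H$ then supports every $l\in\mathcal L$. This gives $\EE|\mathcal L|\le\ell+L/d\le\ell+1$ and proves the lemma.

To prove the claim, consider a time at which $\pi_l\ge\eta$. Let $\mathcal P(Y)=(Y+Z_lYZ_l)/2$, and define
\begin{equation}
c^k=\big[\mathcal P\big((b^k)^{-1}\big)\big]^{-1}.
\end{equation}
This matrix commutes with $Z_l$ and satisfies $c^k\le2b^k\le H$. The harmonic--arithmetic mean inequality gives $c^k\le\mathcal P(b^k)$, which bounds its trace as required.

The first inequality in Eq.~(\ref{eq:X}) is equivalent to $X_l^{1/2}\big(\bigotimes_k(b^k)^{-1}\big)X_l^{1/2}\le\openone$. Averaging this over conjugation by $Z_l$ on each party shows that $X_l\le\bigotimes_kc^k$. Hence the matrix with entries $\prod_kc^k_{ij}$ is at least $\eta\,u_lu_l^\dagger$. Evaluating it on the vector with entries $w_iu_l(i)/|u_l(i)|$ gives Eq.~(\ref{eq:support}).
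\end{proof}

\subsection{Proof of (P3) in Theorem 3}

Let $N=2$, take $r$ and $\ell$ from (S3), and put $\eta=(240M/r)^2$. We show that no $H$ with $\Tr\,H\le Md$ supports $\ell$ labels. Lemma~\ref{lem:stop} then gives $\EE\lambda\le C\log^6d/\sqrt d$. The combination of random projection and sign counting used here comes from learning theory \cite{BES}.

Put $\gamma_i=H^{1/2}\ket i$, and let $l$ be a supported label. We first construct a matrix $T_l\ge0$ with $\|T_l\|_2\le\eta^{-1/2}$ such that
\begin{equation}\label{eq:margin}
y_{li}:=\gamma_i^\dagger T_l\gamma_i\quad
\begin{cases}\ge1&\text{if }(Z_l)_{ii}=1,\\=0&\text{if }(Z_l)_{ii}=-1.\end{cases}
\end{equation}
Let $\Omega_{ij}=|c^1_{ij}|^2+|c^2_{ij}|^2$ and $I_+=\{i:(Z_l)_{ii}=1\}$. Let $w$ minimize $w^T\Omega w$ among probability vectors supported on $I_+$, and call the minimum $\mu$. By Eq.~(\ref{eq:support}), $\mu\ge2\eta$. Minimality gives $(\Omega w)_i\ge\mu$ for $i\in I_+$. For $i\notin I_+$ we have $(\Omega w)_i=0$, since $c^k$ commutes with $Z_l$.

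Because $c^k\le H$, there is a contraction $W_k$ with $W_kH^{1/2}=(c^k)^{1/2}$. Put $Y_k=(c^k)^{1/2}\mathrm{diag}(w)(c^k)^{1/2}$ and
\begin{equation}
T_l=\mu^{-1}\big(W_1^\dagger Y_1W_1+W_2^\dagger Y_2W_2\big).
\end{equation}
Then $y_{li}=(\Omega w)_i/\mu$, which is Eq.~(\ref{eq:margin}). Also $\|Y_1\|_2^2+\|Y_2\|_2^2=\mu$, so $\|T_l\|_2\le\sqrt{2/\mu}\le\eta^{-1/2}$.

Next let $G$ and $G'$ be independent $r\times d$ matrices of independent complex Gaussian entries with variance $1/r$. Define
\begin{equation}
\tilde y_{li}=\mathrm{Re}\big[(G\gamma_i)^\dagger(GT_lG'^\dagger)(G'\gamma_i)\big].
\end{equation}
The vectors $G^\dagger G\gamma_i$ and $G'^\dagger G'\gamma_i$ are independent, with mean $\gamma_i$ and covariance $\|\gamma_i\|^2\openone/r$. Put $\epsilon_i=\|\gamma_i\|^2/(r\sqrt\eta)$. Using $\|T_l\gamma_i\|^2\le\|T_l\|\,y_{li}$, we find
\begin{align*}
\EE_{G,G'}(\tilde y_{li}-y_{li})^2&\le\frac{2\|\gamma_i\|^2\|T_l\gamma_i\|^2}r+\frac{\|\gamma_i\|^4\|T_l\|_2^2}{r^2}\\
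&\le2\epsilon_iy_{li}+\epsilon_i^2.
\end{align*}
By Chebyshev's inequality and Eq.~(\ref{eq:margin}), the sign of $\tilde y_{li}-\frac12$ differs from $(Z_l)_{ii}$ with probability at most $\min\{1,8\epsilon_i+4\epsilon_i^2\}\le12\epsilon_i$. Since $\sum_i\|\gamma_i\|^2\le Md$, the average of this bound over $i\le n$ is at most $24M/(r\sqrt\eta)=1/10$.

Almost surely no $\tilde y_{li}$ equals $1/2$. If $\ell$ labels were supported, some choice of $G$ and $G'$ would therefore reproduce at least nine tenths of their signs $z_l(i)$. This contradicts (S3) and completes the proof.

\subsection{Proof of (P3) in Theorem 4}

Take $\ell$ from (S4), and put $\eta=Q^{35}/d$ and $\xi=d^{-1/N}=M/Q$. Again we show that no $H$ with $\Tr\,H\le Md$ supports $\ell$ labels. Lemma~\ref{lem:stop} then gives
\begin{equation*}
\EE\lambda\le CQ^{50}/d\le Cd^{50/N-1}\log^{200}d.
\end{equation*}
For large $d$ we have $Q\ge M\ge72N$ and $M^2\ge64N^3$.

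We first show that a supported label $l$ forces many large entries in some $c^k$. The set $J_H=\{i:H_{ii}\le Q^2\}$ misses at most $d/(4N)$ indices. By Markov's inequality, at least $d/(N+2)\ge d/(2N)$ indices satisfy $\sum_kc^k_{ii}\le N+2$. Let $J$ consist of those that lie in $J_H$, so that $|J|\ge d/(4N)$. For $i,j\in J$, positivity and the arithmetic--geometric mean inequality give
\begin{equation*}
{\prod}_k|c_{ij}^k|\le(1+2/N)^N<8.
\end{equation*}
Call $i,j\in J$ neighbors, allowing $i=j$, if $|c^k_{ij}|\ge\xi$ for some $k$. For other pairs the product is below $1/d$.

Let $J'\subseteq J$ be the set of indices with fewer than $Q^{34}$ neighbors. Equation~(\ref{eq:support}) for the indicator of $J'$ gives $\eta|J'|\le8Q^{34}+1$. Hence $|J'|\le9d/Q\le d/(8N)$. By the pigeonhole principle there is a party $k$ for which at least $d/(8N^2)$ indices $i\in J$ each have at least $Q^{34}/N$ indices $j\in J$ with $|c^k_{ij}|\ge\xi$.

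From now on, restrict all matrices to the index set $J_H$, which does not depend on $l$. Write $B$ for the restriction of this $c^k$, and note that $B_{jj}\le2N$ for $j\in J$. Let $P$ be the spectral projector of $B$ for eigenvalues above $Q^{32}$. It commutes with $Z_l$, and $\Tr\,P\le2dQ^{-32}$.

For each of the indices $i$ just found, choose a unit vector $y$ with $m\ge Q^{34}/N$ nonzero entries, all in $J$ and of equal modulus, such that $\bra iBy\ge\xi\sqrt m$. Then $y^\dagger By\le2Nm$, and
\begin{equation*}
|\bra iB(\openone-P)y|\le\sqrt{2NQ^{32}}\le\tfrac12\xi\sqrt m.
\end{equation*}
So $|\bra iBPy|\ge\xi\sqrt m/2$, and the Cauchy--Schwarz inequality gives $(BP)_{ii}\ge\xi^2/(8N)$. Summing over these indices,
\begin{equation}\label{eq:spike}
\Tr[BP]\ge\frac{\xi^2d}{64N^3}\ge\frac d{Q^2}.
\end{equation}

We now turn this into a statement about $H$ alone. Choose a contraction $W$ with $WH^{1/2}=B^{1/2}$, and put $T=W^\dagger PZ_lW$. Then $\|T\|\le1$, $\|T\|_2^2\le2dQ^{-32}$, and
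\begin{equation*}
\Tr[BP]=\Tr[TH^{1/2}Z_lH^{1/2}].
\end{equation*}
Let $Y$ be the part of $H^{1/2}$ with eigenvalues above $Q^{13}$. Since $\Tr\,Y^2\le\Tr\,H\le Qd$, we have
\begin{equation*}
\|H^{1/2}Z_lH^{1/2}-YZ_lY\|_2\le2Q^{13}\sqrt{Qd}.
\end{equation*}
Replacing $H^{1/2}$ by $Y$ thus changes the trace by at most $2\sqrt2\,dQ^{-5/2}\le d/(2Q^2)$. By Eq.~(\ref{eq:spike}),
\begin{equation*}
\frac d{2Q^2}\le\Tr[TYZ_lY]\le\|Y^{1/2}TY^{1/2}\|_2\,\|Y^{1/2}Z_lY^{1/2}\|_2.
\end{equation*}
The square of the first factor is $\Tr[YTYT]\le\Tr\,Y^2\le Qd$. Therefore every supported label satisfies
\begin{equation}\label{eq:corr}
\sum_{i,j}|Y_{ij}|^2(Z_l)_{ii}(Z_l)_{jj}\ge\frac d{4Q^5}.
\end{equation}

The matrix $Y$ is the same for all labels. It satisfies $0\le Y\le HQ^{-13}$, so $|Y_{ij}|\le Q^{-11}$. Suppose that $\ell$ labels are supported, and average Eq.~(\ref{eq:corr}) over them. Pairs $(i,j)$ whose averaged sign product has modulus at most $Q^{-7}$ contribute at most $Q^{-7}\Tr\,Y^2\le dQ^{-6}$. By (S4) there are at most $2\ell d$ other pairs, and they contribute at most $2\ell dQ^{-22}\le4dQ^{-7}$. The total is smaller than $d/(4Q^5)$. This contradiction completes the proof.

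\end{document}
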